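\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{observation}{Observation}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Two-Means and Two-Median Problems in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
For a set $S$ of $n$ points in $\RR^d$, the two-means problem asks for two centers that minimize the sum of the squared distances from the points of $S$ to their nearer centers. The best exact algorithm known for fixed $d\geq 2$ tries all hyperplane partitions, following Inaba, Katoh, and Imai [SoCG'94], and takes $O(n^d)$ time. We prove that the exponent $d$ is optimal for every $d\geq 2$, unless Max-SAT with $N$ variables and polynomially many clauses of unrestricted width can be solved in $O(2^{(1-\delta)N})$ time for some fixed $\delta>0$. We also give a deterministic $(1+\eps)$-approximation algorithm that runs in $O(n+\eps^{-d/2})$ time up to logarithmic factors, and we show that the exponent $d/2$ is optimal under the same hypothesis. For the two-median problem, we obtain a $(1+\eps)$-approximation in $n^d\log^{O(1)}(n/\eps)$ time, together with a matching conditional lower bound for $\eps=n^{-4}$. Both lower bounds come from a method of encoding sums of ridge functions in unweighted point sets.
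\end{abstract}

\section{Introduction}
\label{sec:intro}

We study two classical ways of splitting a set $S$ of $n$ points in $\RR^d$ into two clusters, where $d\geq 2$ is a constant. For $z\in\{1,2\}$, let
\[
\opt_z(S)=\min_{c_1,c_2\in\RR^d}\ \sum_{p\in S}\min\{|p-c_1|,|p-c_2|\}^z .
\]
The case $z=2$ is the {\em 2-means problem}, and the case $z=1$ is the {\em 2-median problem}.

In both problems the optimal clusters are separated by a hyperplane. Drezner~\cite{Drezner} used this to solve the planar 2-median problem by examining $O(n^2)$ partitions. Inaba, Katoh, and Imai~\cite{IKI} solved the $k$-means problem in $O(n^{dk+1})$ time by enumerating Voronoi partitions. For $k=2$ there are $O(n^d)$ partitions, and a walk through the dual arrangement evaluates all of them in $O(n^d)$ time. Bertoni, Goldwurm, and Lin~\cite{BGL} showed that the planar problem takes $O(nm^{1/3}\log^2 n)$ time if one cluster must have a prescribed size $m$, but their bound for all sizes together is $O(n^2\log n)$. As for approximation, Inaba et al.~\cite{IKI} gave a randomized algorithm that finds a $(1+\eps)$-approximate solution in $O(n\eps^{-d})$ time when the clusters are reasonably balanced. Matou\v{s}ek~\cite{Matousek} then gave a deterministic algorithm for all inputs with running time $\eps^{-O(d)}n\log n$. Coresets later separated the dependence on $\eps$ from that on $n$; for example, Har-Peled and Kushal~\cite{HK} reduce the input to $O(\eps^{-d-1})$ weighted points.

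For other objectives, the enumeration can be avoided. The planar 2-center problem can be solved in $O(n\log n)$ time~\cite{COWX}, and two covering disks with the smallest sum of radii can be found in near-linear time~\cite{ABMNT}. For planar 2-means, as far as we know, there has been neither a truly subquadratic algorithm nor any evidence against one.

In this paper, we determine the exponents of the exact and the approximate 2-means problem in every fixed dimension $d\geq 2$, under the following assumption.

\begin{quote}
{\bf Max-SAT hypothesis.} For every $\delta>0$ there is a $c$ such that Max-SAT with $N$ variables and $N^c$ clauses of unrestricted width cannot be solved in $O(2^{(1-\delta)N})$ time.
\end{quote}

\noindent Our results are as follows.
\begin{enumerate}
\item Under the hypothesis, the 2-means problem cannot be solved in $O(n^{d-\delta})$ time for any $\delta>0$. This holds for distinct unweighted points with $O(\log n)$-bit integer coordinates, even if a relative error of $n^{-2}$ is allowed (Theorem~\ref{theo:means}).
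\item A $(1+\eps)$-approximate 2-means solution can be computed deterministically in $O(n\log n+\eps^{-d/2}\log^{d+1}(1/\eps)\log n)$ time (Theorem~\ref{theo:approx}). In the plane this is near-linear in $n+1/\eps$. By the first result, the exponent $d/2$ is conditionally optimal.
\item A $(1+\eps)$-approximate 2-median solution can be computed in $n^d\log^{O(1)}(n/\eps)$ time. Under the hypothesis, $O(n^{d-\delta})$ time is impossible for $\eps=n^{-4}$ (Theorems~\ref{theo:medianlower} and~\ref{theo:medianupper}).
\end{enumerate}

The choice of hypothesis matters, because several standard ones have recently failed. The 3SUM hypothesis is false~\cite{AV}. A refutation of the exponential time hypothesis has been announced~\cite{ETH}, which would also refute its strong version for clauses of bounded width. For each fixed width $h$, Max-$h$-SAT can now be solved in $O(2^{(1-\delta_h)N})$ time with $\delta_h>0$ depending on $h$~\cite{ALPPW,FischerHyper}. We rely on none of these hypotheses. A faster algorithm for 2-means would give a single saving $\delta$ for clauses of all widths, and in particular for general CNF-SAT. We know of no algorithm that achieves this. In the plane we also give a second reduction, from detecting $k$-term arithmetic progressions, and its saving does not depend on $k$.

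Earlier hardness results for $k$-means concern a growing dimension or a growing number of clusters. The problem is NP-hard for $k=2$ if $d$ is part of the input~\cite{Aloise}, and for $d=2$ if $k$ is part of the input~\cite{MNV}. Two recent preprints~\cite{Exact,Blessing} study exact algorithms and hardness in fixed dimension as $k$ grows, and Cohen-Addad et al.~\cite{CKSS} study approximation schemes in that setting. For the $k$-center problem with constant $k$ and $d$, Blank et al.~\cite{Blank} gave reductions from 3SUM to the cases $(k,d)=(2,3)$ and $(k,d)=(6,2)$.

\subsection{Our Techniques}

Our hard instances consist of two heavy groups of points and a few vertical columns of points near the bisector of the two groups. Describe a separating hyperplane by a vector $x\in\RR^d$. Each column contributes a convex function of one linear form in $x$, that is, a {\em ridge function}. The clustering problem turns out to ask whether the sum of these functions exceeds a fixed smooth convex function anywhere. We arrange the columns so that they cancel this smooth function almost exactly, and we hide a formula in small variations of the spacing of their points.

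There are two obstacles. First, a tight bound requires about $2^N$ assignments to be encoded by about $2^{N/d}$ points, although a clause may involve all $d$ coordinates of $x$. We overcome this by writing the formula as a sparse trigonometric polynomial, since each term of such a polynomial is a ridge function. Second, the heavy groups count towards $n$, so they cannot be made heavy enough for a quadratic approximation of the objective to be accurate. We therefore cancel its Taylor expansion up to a large constant order.

\paragraph{Approximation.}
The algorithm rests on the fact that few points can lie near an optimal bisector, for otherwise moving them across together would lower the cost. As a result, misplacing the points within relative distance $\alpha$ of the bisector causes a relative error of only $O(\alpha^2)$. After a suitable linear transformation, approximate halfspace range searching~\cite{FM} with $\alpha=\Theta(\sqrt{\eps})$ evaluates all the candidates that we need.

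\paragraph{Outline.}
Section~\ref{sec:pre} sets up notation and introduces ridge sums. Section~\ref{sec:lower} gives the lower bound for 2-means, and Section~\ref{sec:approx} gives the approximation algorithm. Section~\ref{sec:median} treats the 2-median problem. The lemmas on ridge sums that both lower bounds use are proved in Sections~\ref{sec:ridge} and~\ref{sec:encode}.

\section{Preliminaries}
\label{sec:pre}

We work on the word RAM. An input consists of $n\geq 3$ distinct points with integer coordinates of $O(\log n)$ bits. Our reductions first build multisets of real points and then round them. We write $|v|$ for the Euclidean norm and $e_1,\ldots,e_d$ for the standard basis. For $x\in\RR^d$ we write $x=(x',x_d)$ with $x'\in\RR^{d-1}$.

If $X$ is a nonempty multiset with centroid $\mu$, then for every point $c$,
\begin{equation}\label{eq:centroid}
\sum_{p\in X}|p-c|^2-\sum_{p\in X}|p-\mu|^2=\frac{1}{|X|}\Big|\sum_{p\in X}(p-c)\Big|^2 .
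\end{equation}
Suppose that the centroid of $S$ is the origin, and let $V=\sum_{p\in S}|p|^2$. Consider a partition $\{X,S\setminus X\}$ into nonempty parts with centroids $c_1$ and $c_2$. By~\eqref{eq:centroid}, its 2-means cost is $V-\gain(X)$, where
\begin{equation}\label{eq:gain}
\gain(X)=\frac{n\,|\sum_{p\in X}p|^2}{|X|(n-|X|)}=\frac{|X|(n-|X|)}{n}\,|c_1-c_2|^2 .
\end{equation}
A partition with an empty part has gain $0$. We call the pair $(|X|,\sum_{p\in X}p)$ the {\em summary} of $X$. It determines the cost and the two centroids in constant time. The following observation is folklore.

\begin{observation}\label{obs:walk}
In $O(n^d)$ time one can compute a sequence of $O(n^d)$ insertions and deletions on an initially empty set $X\subseteq S$ such that, for either objective, $\{X,S\setminus X\}$ is an optimal partition at some moment. In particular, the 2-means problem can be solved in $O(n^d)$ time.
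\end{observation}
\begin{proof}
Take the bisector of two optimal centers, and send all points on it to the same side. After a perturbation, the resulting partition is induced by a nonvertical hyperplane that avoids $S$. Such partitions correspond to the cells of the arrangement of the $n$ hyperplanes dual to $S$, which can be built in $O(n^d)$ time~\cite{EOS,ESS}. Adjacent cells differ in one point. It remains to traverse a spanning tree of the cells while maintaining the summary of $X$. \qed
\end{proof}

\subsection{Ridge Sums}

For $y\in\RR^{d-1}$, let $\ell_y(x)=\ip{y}{x'}+x_d$. For an integer $K$, a {\em ridge sum of frequency $K$} is a function
\[
\Psi(x)=\sum_{t=1}^{T}\psi_t(\ell_{y_t}(x)),\qquad x\in\RR^d,
\]
with the following properties.
\begin{enumerate}
\item $T=K^{o(1)}$, and each $y_t$ lies in $[-1,1]^{d-1}$.
\item Each $\psi_t:\RR\to\RR$ is twice continuously differentiable, and its $i$-th derivative is at most $K^{i+o(1)}$ in absolute value for $i=0,1,2$.
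\item For any constant $c$, the vector $y_t$, and the values of $\psi_t$ and $\psi_t'$ at an $O(\log K)$-bit argument, can be computed with error $K^{-c}$ in $K^{o(1)}$ time.
\end{enumerate}
Formally, these are conditions on a family of instances with $K\to\infty$, and we always assume that $K$ is large enough. We say that $\Psi$ is {\em positive} if $\Psi(x)\geq 1$ for some $x\in[0,1]^d$, and {\em negative} if $\Psi(x)\leq -1$ for all $x\in\RR^d$. To {\em decide} $\Psi$ is to distinguish these two cases; any answer is allowed if neither holds.

The next two lemmas are proved in Section~\ref{sec:ridge}. The {\em $k$-AP problem}~\cite{Dudek} asks whether a given subset of $\{1,\ldots,U\}$ contains a $k$-term arithmetic progression with nonzero difference.

\begin{lemma}\label{lem:sat}
Given a CNF formula with $N$ variables and $N^{O(1)}$ clauses, and an integer $a$, one can construct in $2^{o(N)}$ time a ridge sum of frequency $2^{N/d+o(N)}$ that is positive if some assignment satisfies at least $a$ clauses, and negative otherwise.
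\end{lemma}

\begin{lemma}\label{lem:ap}
Let $d=2$ and let $k\geq 3$ be fixed. Given an instance of the $k$-AP problem, one can construct in $O(U\log U)$ time $O(\log U)$ ridge sums of frequency $kU$. If the answer is yes, then one of them is positive. Otherwise all of them are negative.
\end{lemma}

\section{The Lower Bound for Two-Means}
\label{sec:lower}

In this section we reduce deciding a ridge sum $\Psi$ of frequency $K$ to one instance of the 2-means problem. Fix a small rational $\gamma>0$, on which hidden constants may depend, and set
\begin{equation}\label{eq:param}
R=2(d-1)\lceil K^{\gamma}\rceil,\qquad M=KR^6,\qquad \lambda=R^2/M .
\end{equation}
Note that $K^{o(1)}=R^{o(1)}$ and $1/M=o(\lambda)$. We need the following lemma. Its proof does not involve clustering and is postponed to Section~\ref{sec:encode}.

\begin{lemma}\label{lem:encode}
Let $\Phi(x)=|x|^2/2+O(|x|^3)$ be a fixed function that is analytic near the origin of $\RR^d$ and has rational Taylor coefficients. Let $w(y)$ be either the constant $1$ or $(1+|y|^2)^{-1/2}$. There are a multiset $Q$ of points $(y,h)\in\RR^{d-1}\times\RR$ of norm $O(1)$, with $|Q|$ even and $|Q|=MR^{-3+o(1)}$, and a number $\Gamma$ with $|\Gamma|=O(|Q|)$, such that the function
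\[
E(x)=\sum_{(y,h)\in Q}w(y)\,|\ell_y(x)-h|-\Gamma-M\Phi(x)
\]
has the following properties.
\begin{enumerate}
\item If $\Psi$ is positive, then $E(x)\geq\lambda/2$ for some $x$ with $|x|\leq R^{-2}$.
\item If $\Psi$ is negative, then $E(x)\leq-\lambda/2$ for all $x$ with $|x|\leq R^{-2}$.
\end{enumerate}
For any constant $c$, both $Q$ and $\Gamma$ can be computed with error $M^{-c}$ in $O(M)$ time.
\end{lemma}

The cluster sizes appear in the denominator of~\eqref{eq:gain}. The following observation removes them at the price of one more dimension.

\begin{observation}\label{obs:lift}
Let $S$ be a multiset of $n$ points with centroid at the origin, and let $X$ and $S\setminus X$ be nonempty. Define $Z=\sum_{p\in X}(p,1)-\sum_{p\in S\setminus X}(p,1)\in\RR^{d+1}$. Then $\gain(X)>n$ if and only if $|Z|>n$, and in this case $\gain(X)-n\geq 2(|Z|-n)$.
\end{observation}
\begin{proof}
Write $Z=(u,m)$ with $u\in\RR^d$. Then $\sum_{p\in X}p=u/2$ and $|X|(n-|X|)=(n^2-m^2)/4$. By~\eqref{eq:gain}, $\gain(X)-n=n(|Z|^2-n^2)/(n^2-m^2)$. If $|Z|>n$, then this is at least $(|Z|^2-n^2)/n\geq 2(|Z|-n)$. \qed
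\end{proof}

\paragraph{The construction.}
Apply Lemma~\ref{lem:encode} with $w=1$ and $\Phi(x)=\sqrt{1+|x|^2}-1$. Define
\[
W=\frac{M-|Q|}{2},\qquad a=-\frac{1}{2W}\sum_{p\in Q}p,\qquad \zeta=\frac{M-\Gamma}{2W}.
\]
Then $W$ is an integer, $|a|=o(1)$, and $\zeta=1+o(1)$. Let $S$ consist of $Q$ and $W$ copies of each of the two {\em anchors} $a\pm\zeta e_d$. Thus $S$ has $n=M$ points of norm $O(1)$, and its centroid is the origin. Let $\theta=V-n$.

For $x\in\RR^d$, let $\omega_x=(-x',1,-x_d)\in\RR^{d+1}$. Then $|\omega_x|=1+\Phi(x)$, and $\ip{(p,1)}{\omega_x}=h-\ell_y(x)$ for $p=(y,h)$. Suppose that $|x|\leq R^{-2}$. At the two anchors this inner product equals $\xi\pm\zeta$, where $\xi=\ip{(a,1)}{\omega_x}=o(1)$. Hence its absolute values at all copies of the anchors add up to $2W\zeta=M-\Gamma$, and we obtain
\begin{equation}\label{eq:identity}
\sum_{p\in S}|\ip{(p,1)}{\omega_x}|=n|\omega_x|+E(x)\qquad\text{for }|x|\leq R^{-2}.
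\end{equation}

\begin{lemma}\label{lem:meansgap}
If $\Psi$ is positive, then $\opt_2(S)\leq\theta-\lambda/2$. If $\Psi$ is negative, then $\opt_2(S)\geq\theta$.
\end{lemma}
\begin{proof}
Suppose that $\Psi$ is positive, and take $x$ as in Lemma~\ref{lem:encode}(1). Let $X$ consist of the points with $\ip{(p,1)}{\omega_x}>0$. It contains one anchor but not the other. By~\eqref{eq:identity}, the vector $Z$ of Observation~\ref{obs:lift} satisfies
\[
|Z|\geq\ip{Z}{\omega_x}/|\omega_x|=n+E(x)/|\omega_x|\geq n+\lambda/4 .
\]
Therefore $\gain(X)\geq n+\lambda/2$, which proves the first statement.

Now let $\Psi$ be negative, and suppose for a contradiction that $\opt_2(S)<\theta$. Assign each point to its nearer optimal center, with ties going to the first center. This gives a partition of gain larger than $n$ that keeps coincident points together. If the two anchors were in the same part, then the other part $X$ would be contained in $Q$, and~\eqref{eq:gain} would give $\gain(X)=O(|X|)=o(n)$. So the anchors are separated. Let $X$ be the part that contains $a+\zeta e_d$.

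The anchors contribute $(M-\Gamma)(e_d,0)$ to $Z$, and $Q$ contributes a vector of norm $O(|Q|)$. Hence $Z$ is a positive multiple of $\omega_x$ for some $x$ with $|x|=O(|Q|/M)\leq R^{-2}$. By Observation~\ref{obs:lift}, $|Z|>n$, and thus
\[
\sum_{p\in S}|\ip{(p,1)}{\omega_x}|\geq\ip{Z}{\omega_x}=|Z|\,|\omega_x|>n|\omega_x| .
\]
Then~\eqref{eq:identity} gives $E(x)>0$, contrary to Lemma~\ref{lem:encode}(2). \qed
\end{proof}

\paragraph{Rounding.}
Replace each point by a point of the grid $n^{-5}\mathbb{Z}^d$ at distance $O(n^{-5})$. Then add $i\,n^{-6}$ to the first coordinate of the $i$-th point, for $i=0,\ldots,n-1$. The points are now distinct. All points and optimal centers have norm $O(1)$, so the optimum changes by $O(n^{-4})$. Scaling by $n^6$ gives integer coordinates of absolute value at most $n^7$.

\begin{theorem}\label{theo:means}
Let $d\geq 2$ and $0<\delta<1$. Suppose that $\opt_2$ can be approximated within a factor of $1+n^{-2}$ in $O(n^{d-\delta})$ time for sets of $n$ integer points in $[-n^7,n^7]^d$. Then Max-SAT with $N$ variables and $N^{O(1)}$ clauses can be solved in $O(2^{(1-\delta/(3d))N})$ time. If $d=2$, then in addition the $k$-AP problem can be solved in $O(U^{2-\delta/3})$ time for every fixed $k$.
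\end{theorem}
\begin{proof}
Before scaling, the optimum is $O(n)$. Thus the approximation and the rounding together cause an additive error of $O(1/n)=o(\lambda)$. By Lemma~\ref{lem:meansgap}, comparing the result with $\theta-\lambda/4$ decides $\Psi$. If we choose $\gamma\leq\delta/(12d)$, then the total time is $O(M^{d-\delta})=O(K^{(1+6\gamma)(d-\delta)})=O(K^{d-\delta/2})$. Both conclusions now follow from Lemmas~\ref{lem:sat} and~\ref{lem:ap}. \qed
\end{proof}

\paragraph{Remark.}
The reduction is deterministic, so the theorem also holds with randomized algorithms on both sides. It extends to $k$-means for every fixed $k>2$, with larger polynomially bounded coordinates, by adding $k-2$ remote points that must form singleton clusters.

\section{The Approximation Algorithm}
\label{sec:approx}

We now compute a $(1+\eps)$-approximate 2-means solution, for $0<\eps\leq 1/2$. We may assume that $\eps\geq n^{-2}$, since otherwise Observation~\ref{obs:walk} solves the problem exactly in $O(\eps^{-d/2})$ time. All numbers computed below are then rationals of $O(\log n)$ bits.

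Translate $S$ so that its centroid is the origin, and write $\opt=\opt_2(S)>0$. For the analysis, fix an optimal partition $\{S_1,S_2\}$ with sizes $n_1\geq n_2\geq 1$ and centroids $c_1,c_2$, and let $D=|c_1-c_2|$. The origin lies on the segment $c_1c_2$, so $|c_1|,|c_2|\leq D$. By~\eqref{eq:gain},
\begin{equation}\label{eq:sandwich}
n_2D^2/2\leq V-\opt\leq n_2D^2 .
\end{equation}
Splitting off the point farthest from the origin has gain at least $V/n$. Together with~\eqref{eq:sandwich}, this gives $V/n^2\leq D^2\leq 2V$.

Let $f(p)=|p-c_2|^2-|p-c_1|^2$. This affine function is nonnegative on $S_1$ and nonpositive on $S_2$, and serving $p$ by the wrong center costs an additional $|f(p)|$. The next lemma bounds the total of these penalties near the bisector. It applies the exchange step of Hartigan's method (see~\cite{TV}) to many points at once.

\begin{lemma}\label{lem:margin}
For $0<\tau\leq 1/(72d)$, let $S_\tau=\{p\in S:|f(p)|\leq\tau D(|p|+D)\}$. Then $\sum_{p\in S_\tau}|f(p)|=O(\tau^2V)$.
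\end{lemma}
\begin{proof}
If $|p-c_2|<D/4$, then $|f(p)|>D^2/2$ and $|p|+D<9D/4$, so $p\notin S_\tau$. Thus each $p\in S_\tau$ satisfies $|p-c_2|\geq D/4$. It follows that $|p|+D\leq 9|p-c_2|$ and $|f(p)|\leq 9\tau D|p-c_2|$.

Divide $S_\tau$ into at most $2^{d+1}$ groups according to the cluster of $p$ and the orthant of $p-c_2$. Consider a nonempty group $Y$, and let $\Lambda=\sum_{p\in Y}|p-c_2|$. Then $|Y|\leq 4\Lambda/D$. Since the vectors $p-c_2$ lie in one orthant, their sum has norm at least $\Lambda/\sqrt d$.

Move $Y$ to the other cluster while keeping both centers. The cost rises by $\sum_{p\in Y}|f(p)|\leq 9\tau D\Lambda$. The sum of $p-c_2$ over the new second cluster is $\pm\sum_{p\in Y}(p-c_2)$. In particular this cluster is nonempty, and it has at most $n_2+4\Lambda/D$ points. Now replace $c_2$ by the centroid of this cluster. By~\eqref{eq:centroid} and the optimality of the original solution,
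\[
\frac{\Lambda^2}{d\,(n_2+4\Lambda/D)}\leq 9\tau D\Lambda .
\]
Hence $\Lambda\leq 9d\tau(n_2D+4\Lambda)$. As $36d\tau\leq 1/2$, we get $\Lambda\leq 18d\tau n_2D$. Therefore $\sum_{p\in Y}|f(p)|\leq 162d\tau^2n_2D^2$, which is $O(\tau^2V)$ by~\eqref{eq:sandwich}. \qed
\end{proof}

The candidate partitions come from the following lemma. It is a homogeneous form of the approximate halfspace range searching of da Fonseca and Mount~\cite{FM}, and we include a proof for completeness.

\begin{lemma}\label{lem:range}
Given a nonzero vector $z_p\in\RR^{d+1}$ for each $p\in S$ and a number $0<\alpha\leq 1/2$, one can compute the summaries of $O(\alpha^{-d})$ subsets of $S$ in $O(n+\alpha^{-d}\log^{d+1}(1/\alpha))$ time, such that the following holds. For every $\omega\neq 0$, one of the subsets contains all $p$ with $\ip{z_p}{\omega}>\alpha|z_p||\omega|$ and no $p$ with $\ip{z_p}{\omega}<-\alpha|z_p||\omega|$.
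\end{lemma}
\begin{proof}
Scale $\omega$ and all $z_p$ onto the boundary of $[-1,1]^{d+1}$, so that their norms are at least $1$. Take a grid of $O(\alpha^{-d})$ points on this boundary such that every $\omega$ is within $\alpha/2$ of a grid point $\tilde\omega$. If $|\ip{z_p}{\omega}|>\alpha|z_p||\omega|$, then $\ip{z_p}{\tilde\omega}$ has the same sign as $\ip{z_p}{\omega}$ and absolute value above $\alpha/2$. We assign each $z_p$ to one facet and treat the facets separately.

It thus suffices to answer the following query in constant time, for points in $[-1,1]^d$. Given an affine function $\chi$ whose gradient has maximum norm at most $1$, return the summary of a set that agrees with $\{\chi>0\}$ on all points where $|\chi|>\alpha/2$. Constant functions are trivial, so by scaling up we may assume that the maximum norm of the gradient is exactly $1$.

Build a complete quadtree whose leaves have side $\alpha'$, a power of two, and let $k=O(\log(1/\alpha'))$ be its depth. At a node with center $o$ and side $s$, write $\chi(z)=\ip{g}{z-o}+b$. If $|b|>ds$ or the node is a leaf, we return all or none of its points according to the sign of $b$. This is exact in the first case, and errs only where $|\chi|\leq d\alpha'$ in the second. Otherwise we round, towards zero, the entries of $g$ to multiples of $\alpha'/s$ and $b$ to a multiple of $\alpha'$, and we look up the answer in a table. The rounding preserves the maximum norm of $g$ and changes $\chi$ on the node by at most $(d+1)\alpha'$.

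The table has $O((s/\alpha')^d)$ entries, and each is computed by adding the answers of the $2^d$ children. So each level takes $O((1/\alpha')^d)$ time. By induction, the root errs only where $|\chi|\leq(k+1)(d+1)\alpha'$. This is at most $\alpha/2$ for a suitable $\alpha'=\Theta(\alpha/\log(1/\alpha))$. \qed
\end{proof}

The error in Lemma~\ref{lem:margin} is measured against $V$, which can be much larger than $\opt$. When that happens, a constant-factor solution already locates the bisector well, and we can magnify its neighborhood. The algorithm has three steps.

\begin{enumerate}
\item By sorting each coordinate, find the best partition of $S$ by an axis-parallel hyperplane. Let $\kappa\leq V$ be its cost, and let $b_1\neq b_2$ be its centroids. Let $\eta$ be the power of two with $\sqrt{\kappa/V}\leq\eta<2\sqrt{\kappa/V}$.
\item For each power of two $\Delta$ with $V/(4n^2)\leq\Delta^2\leq 2V$, set
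\[
g_p=(p,\Delta),\qquad \phi_0=\big(2(b_1-b_2),\ (|b_2|^2-|b_1|^2)/\Delta\big).
\]
For each of the two matrices $A=I$ and $A=I+\phi_0\phi_0^{\top}/(\eta|\phi_0|^2)$, apply Lemma~\ref{lem:range} to the vectors $z_p=Ag_p$. Here $\alpha=\Theta(\sqrt\eps)$, with a sufficiently small constant.
\item Return the centroids of the cheapest partition found.
\end{enumerate}

It is known that the first step gives a constant-factor approximation~\cite{DFMR}, and in fixed dimension this is easy to see. Some coordinate of $c_1-c_2$ has absolute value at least $D/\sqrt d$. Cut halfway between $c_1$ and $c_2$ in that coordinate. A point $p\in S_i$ on the wrong side has $|p-c_i|\geq D/(2\sqrt d)$, so its distance to the other center is at most $(1+2\sqrt d)|p-c_i|$. Hence $\kappa=O(\opt)$, and thus $\eta^2V=O(\opt)$.

\begin{lemma}\label{lem:correct}
One of the partitions found in the second step has cost at most $(1+O(\alpha^2))\,\opt$.
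\end{lemma}
\begin{proof}
Consider the iteration with $D/2<\Delta\leq D$. Let $\phi=(2(c_1-c_2),(|c_2|^2-|c_1|^2)/\Delta)$. Then $|\phi|=O(D)$ and $|g_p|\leq|p|+D$. Since $A$ is symmetric, $f(p)=\ip{g_p}{\phi}=\ip{z_p}{\omega}$ for $\omega=A^{-1}\phi$. Let $X$ be the subset that Lemma~\ref{lem:range} provides for $\omega$. Serve $X$ by $c_1$ and $S\setminus X$ by $c_2$, and call a point {\em misplaced} if the other center is strictly nearer. A misplaced point satisfies $|f(p)|\leq\alpha|z_p||\omega|$. We claim that for one of the two matrices, every misplaced point satisfies
\begin{equation}\label{eq:misplaced}
|f(p)|=O(\alpha\eta)\,D\,|g_p| .
\end{equation}
Given the claim, Lemma~\ref{lem:margin} with $\tau=O(\alpha\eta)$ bounds the additional cost by $O(\alpha^2\eta^2V)=O(\alpha^2)\,\opt$, as required.

If $\kappa>V/128$, then $\eta=\Omega(1)$, and~\eqref{eq:misplaced} holds for $A=I$.

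Suppose that $\kappa\leq V/128$, and take the second matrix. By~\eqref{eq:sandwich}, $V\leq 2n_2D^2$. Let $r_i$ be the distance from $c_i$ to $\{b_1,b_2\}$. Applying the triangle inequality at each point of $S_i$ gives $n_ir_i^2\leq 2\,\opt+2\kappa\leq 4\kappa$. Thus $r_i^2\leq 8\kappa D^2/V$, so $r_i\leq D/4$ and $r_i=O(\eta D)$. In particular, $c_1$ and $c_2$ have different nearest points in $\{b_1,b_2\}$. Exchanging $b_1$ and $b_2$ does not change $A$, so we may assume that $|b_i-c_i|=r_i$. It follows that $|\phi_0|=\Theta(D)$ and $|\phi-\phi_0|=O(\eta D)$.

The matrix $A$ stretches the direction of $\phi_0$ by a factor of $1+1/\eta$ and fixes its orthogonal complement. Hence
\[
|\omega|\leq\eta|\phi_0|+|\phi-\phi_0|=O(\eta D),\qquad
|z_p|\leq|g_p|+\frac{|\ip{g_p}{\phi_0}|}{\eta|\phi_0|}=O\Big(|g_p|+\frac{|f(p)|}{\eta D}\Big).
\]
For a misplaced point we obtain $|f(p)|=O(\alpha)(\eta D|g_p|+|f(p)|)$. As $\alpha$ is small, the last term can be absorbed into the left-hand side. This proves~\eqref{eq:misplaced}. \qed
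\end{proof}

The first step takes $O(n\log n)$ time, and the second step tries $O(\log n)$ values of $\Delta$. We have proved the following.

\begin{theorem}\label{theo:approx}
A $(1+\eps)$-approximate solution of the 2-means problem in $\RR^d$ can be computed deterministically in $O(n\log n+\eps^{-d/2}\log^{d+1}(1/\eps)\log n)$ time.
\end{theorem}

\begin{corollary}
Under the Max-SAT hypothesis, the exponent $d/2$ is optimal: for no $\delta>0$ is there a $(1+\eps)$-approximation algorithm with running time $O((n+\eps^{-1/2})^{d-\delta})$.
\end{corollary}
\begin{proof}
Take $\eps=n^{-2}$ and apply Theorem~\ref{theo:means}. \qed
\end{proof}

\section{The Two-Median Problem}
\label{sec:median}

The cost of a 2-median partition has no closed form like~\eqref{eq:gain}, so both bounds need a different argument.

\subsection{The Lower Bound}

We pin each center down with anchors that are very close to it, so that all other distances become almost linear functions of the centers. Keep the parameters of~\eqref{eq:param}, and let $\rho=M^{-2}$ and $W=M/(2(d-1))$, which is an integer. Define
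\[
H(x)=\sum_{i=1}^d\big(|x-e_i|+|x+e_i|\big).
\]
This function is even and convex, and near the origin it equals $2d+(d-1)|x|^2+O(|x|^3)$. By convexity, $H(x)-2d=\Omega(\min\{|x|,|x|^2\})$ for all $x$. Apply Lemma~\ref{lem:encode} with $\Phi=(H-2d)/(2(d-1))$ and $w(y)=(1+|y|^2)^{-1/2}$. Note that $WH(x)=2dW+M\Phi(x)$.

The multiset $S$ contains $W$ copies of each of the $4d$ anchors $\pm e_d\pm\rho e_i$. For each $(y,h)\in Q$, it also contains two copies of $(y,\rho h)$ and one copy each of $(-y,2)$ and $(-y,-2)$. Its size is $n=4dW+4|Q|=\Theta(M)$. Let
\[
\theta=\sum_{(y,h)\in Q}\frac{4}{w(y)}+4dW\rho-2\rho\Gamma .
\]

\begin{lemma}\label{lem:mediangap}
If $\Psi$ is positive, then $\opt_1(S)\leq\theta-\rho\lambda/2$. If $\Psi$ is negative, then $\opt_1(S)\geq\theta+\rho\lambda/2$.
\end{lemma}
\begin{proof}
The centers $\pm e_d$ have cost $O(|Q|)=o(W)$. Hence an optimal solution has a center within distance $o(1)$ of each of $e_d$ and $-e_d$. Write such a pair of centers as
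\[
c_+=(-\rho u',\,1+\rho u_d),\qquad c_-=(-\rho v',\,-1-\rho v_d),
\]
with $u,v\in\RR^d$. The anchors then cost exactly $\rho W(H(u)+H(v))$. Let $r=\max\{|u|,|v|\}$. Compared with $u=v=0$, the anchors cost $\Omega(\rho W\min\{r,r^2\})$ more, while the other points save at most $4|Q|\rho r$. An optimal solution therefore has $\min\{1,r\}=O(|Q|/W)$, which implies $r\leq R^{-2}$. From now on we consider only $|u|,|v|\leq R^{-2}$.

Fix $(y,h)\in Q$ and write $w=w(y)$. Up to errors of $O(\rho^2)$, we have
\begin{align*}
|(y,\rho h)-c_+|&=1/w+\rho w(\ell_y(u)-h), & |(-y,2)-c_+|&=1/w-\rho w\,\ell_y(u),\\
|(y,\rho h)-c_-|&=1/w+\rho w(\ell_y(v)+h), & |(-y,-2)-c_-|&=1/w-\rho w\,\ell_y(v).
\end{align*}
The points $(-y,2)$ and $(-y,-2)$ are served by $c_+$ and $c_-$, respectively. Let $x=(u-v)/2$, so that $|x|\leq R^{-2}$. Since $2\min\{s,t\}=s+t-|s-t|$, the four points of $(y,h)$ together cost $4/w-2\rho w|\ell_y(x)-h|+O(\rho^2)$.

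Because $H$ is even and convex, $H(u)+H(v)\geq 2H(x)$, with equality if $u=x$ and $v=-x$. Also, $\rho^2|Q|=o(\rho\lambda)$. The total cost is therefore at least $\theta-2\rho E(x)-o(\rho\lambda)$, and it is at most $\theta-2\rho E(x)+o(\rho\lambda)$ if $u=x$ and $v=-x$. Both statements now follow from Lemma~\ref{lem:encode}. \qed
\end{proof}

We round $S$ as in Section~\ref{sec:lower}. The optimum is $O(M)$, so the rounding and a relative error of $n^{-4}$ together cause an additive error of $O(M^{-3})=o(\rho\lambda)$. The proof of Theorem~\ref{theo:means} now yields the following.

\begin{theorem}\label{theo:medianlower}
Theorem~\ref{theo:means} also holds with $\opt_1$ in place of $\opt_2$ and $1+n^{-4}$ in place of $1+n^{-2}$.
\end{theorem}

\subsection{The Upper Bound}

Solving two 1-median problems from scratch for each partition of Observation~\ref{obs:walk} would cost an extra factor of $n$. We avoid it by maintaining moments in a quadtree, as in the fast multipole method~\cite{GR}. We also use the following form of a theorem of Gr\"otschel, Lov\'asz, and Schrijver~\cite[Theorem 4.3.13]{GLS}. Given an oracle that evaluates a convex function on $\RR^d$ at rational points to any requested precision, one can minimize the function over a box, up to an error $\eps$, in oracle-polynomial time in the encoding lengths of the box and $\eps$.

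\begin{lemma}\label{lem:dynamic}
One can maintain a set $X\subseteq S$ under insertions and deletions, and compute on request a 1-median of $X$ and its cost up to an additive error $\eps$, in $\log^{O(1)}(n/\eps)$ time per operation.
\end{lemma}
\begin{proof}
We apply the above theorem to the function $\sum_{p\in X}|x-p|$ and a box that contains $S$ with margin $1$. The query points and the requested precisions have at most $b=\log^{O(1)}(n/\eps)$ bits, where $b\geq\log n$ is known in advance. It remains to implement the oracle.

Use a quadtree of depth $O(\log n)$ whose leaves are half-open unit cells. Each nonempty node stores, for every monomial of degree at most $2k$, the sum of that monomial over the points of $X$ in the node. Here $k=\Theta(b)$. An update changes $O(k^d\log n)$ integers of $O(k\log n)$ bits.

Given $x$, descend from the root. Stop at leaves, which we evaluate directly, and at nodes whose circumradius is at most $|x-o|/5$, where $o$ is the center of the node. This visits $O(1)$ nodes per level. For a point $p$ in a node of the second kind,
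\[
|x-p|=|x-o|\sqrt{1+\xi},\qquad \xi=\frac{|p-o|^2-2\ip{x-o}{p-o}}{|x-o|^2},\qquad|\xi|\leq\frac12 .
\]
Truncating the binomial series after the term $\xi^k$ gives a polynomial of degree at most $2k$ in $p$, with error at most $2^{-k}|x-o|$. Its sum over the node is a linear combination of the stored values. The total error is at most $n2^{O(b)}2^{-k}$, which is small enough for a suitable $k=\Theta(b)$. All arithmetic takes $b^{O(1)}$ time. \qed
\end{proof}

We maintain both sides of the partition in Observation~\ref{obs:walk} with Lemma~\ref{lem:dynamic}. Two distinct integer points must share a center, so $\opt_1(S)\geq 1$, and an additive error of $\eps$ is a relative error of at most $\eps$.

\begin{theorem}\label{theo:medianupper}
A $(1+\eps)$-approximate solution of the 2-median problem in $\RR^d$ can be computed deterministically in $n^d\log^{O(1)}(n/\eps)$ time.
\end{theorem}

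\section{Constructing Hard Ridge Sums}
\label{sec:ridge}

This section proves Lemmas~\ref{lem:sat} and~\ref{lem:ap}.

\subsection{From Max-SAT}

The idea of encoding satisfiability by sparse trigonometric polynomials goes back to Plaisted~\cite{Plaisted}. Here we need an encoding that loses nothing in the exponent of the frequency. Let $L=N^{O(1)}$ be the number of clauses. We may assume that $1\leq a\leq L$ and that no variable occurs twice in a clause.

\paragraph{Reducing the degree.}
We use the Chebyshev approximation of the OR function, due to Nisan and Szegedy~\cite{NS}. Let $k=\lfloor N^{2/3}\rfloor$, let $C_k$ be the Chebyshev polynomial of degree $k$, and let
\[
u(s)=C_k\big(1+(1-s)/N\big)\big/C_k(1+1/N).
\]
Then $u(0)=1$. We have $|C_k|\leq 1$ on $[-1,1]$ and $C_k(1+1/N)\geq\frac12(1+\sqrt{2/N})^k$, so $|u(s)|\leq 2^{-\Omega(N^{1/6})}$ for $1\leq s\leq N$. For $z\in\{0,1\}^N$, let $s_j(z)$ be the number of true literals in the $j$-th clause, which is an affine function of $z$. The polynomial $G(z)=\sum_{j=1}^L(1-u(s_j(z)))$ has degree at most $k$, and it differs from the number of satisfied clauses by $o(1)$. We expand it into monomials in $N^{O(k)}=2^{o(N)}$ time.

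\paragraph{Reading an assignment from a point.}
Set
\[
\beta=\lceil N^{1/4}\rceil,\quad m=\lceil N/(d\beta)\rceil,\quad B=2^{\beta},\quad A=BNL,\quad K=A^m .
\]
Then $\log_2K=N/d+O(N^{3/4}\log N)$. After adding dummy variables, divide the variables into $dm$ blocks of size $\beta$. We index the blocks by pairs $(i,j)$ with $1\leq i\leq d$ and $0\leq j<m$, and we view an assignment to a block as a number $b\in\{0,\ldots,B-1\}$.

Write $\mathrm{e}(t)=\exp(2\pi\sqrt{-1}\,t)$, and consider the shifted Fej\'er kernels
\[
P_b(t)=\Big|\frac1B\sum_{r=0}^{B-1}\mathrm{e}\big(r(t-b/B)\big)\Big|^2 .
\]
Each $P_b$ is a nonnegative trigonometric polynomial of period $1$ and degree less than $B$. By Parseval's identity, $\sum_bP_b(t)=1$ for all $t$. Moreover, $P_b(t)\geq 1-4\pi B|t-b/B|$, because each term of the average is within $2\pi B|t-b/B|$ of $1$.

Given $x\in\RR^d$, draw a random assignment $z$ by giving block $(i,j)$ the value $b$ with probability $P_b(A^jx_i)$, independently for all blocks. Let $F(x)$ be the expectation of $G(z)$, and define
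\[
\Psi(x)=4\big(F(x)\cos(4\pi Kx_d)-a+1/2\big).
\]

\paragraph{Correctness.}
If no assignment satisfies $a$ clauses, then $|G|\leq a-1+o(1)$ on all assignments. The same bound holds for $|F|$, so $\Psi\leq-2+o(1)$ everywhere and $\Psi$ is negative.

Otherwise, let $z^*$ satisfy at least $a$ clauses, and let $b_{ij}$ be its value on block $(i,j)$. Define $x\in[0,1]^d$ by $x_i=\sum_{j=0}^{m-1}b_{ij}/(BA^j)$. Since $B$ divides $A$, the number $A^jx_i$ is within $2/A$ of $b_{ij}/B$ modulo $1$. So each block receives its value in $z^*$ with probability $1-O(1/(NL))$. There are $o(N)$ blocks, and thus $z=z^*$ with probability $1-o(1/L)$. As $|G|\leq L+1$, we get $F(x)\geq a-o(1)$. Finally, $Kx_d$ is an integer. Hence $\Psi(x)\geq 2-o(1)$, and $\Psi$ is positive.

\paragraph{The ridge form.}
A monomial of $G$ involves at most $k$ blocks. By independence, its expectation is a product of at most $k$ factors, where the factor of block $(i,j)$ is a trigonometric polynomial of degree less than $B$ in $A^jx_i$. Multiplying out gives
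\[
F(x)=\sum_{\nu}c_\nu\,\mathrm{e}(\ip{\nu}{x}),
\]
where $\nu$ ranges over $N^{O(k)}(2B)^k=2^{O(N^{11/12})}$ distinct integer vectors. They satisfy $|\nu_i|\leq(B-1)\sum_{j<m}A^j<K$ for all $i$. The $c_\nu$ are Fourier coefficients of $F$, so $|c_\nu|\leq L+1$, and the expansion computes them to $O(N)$ bits in $2^{o(N)}$ time. Since $F$ is real,
\[
F(x)\cos(4\pi Kx_d)=\sum_\nu\mathrm{Re}\Big(c_\nu\,\mathrm{e}\big((\nu_d+2K)\,\ell_{y_\nu}(x)\big)\Big),\qquad y_\nu=\frac{\nu'}{\nu_d+2K}.
\]
Here $K<\nu_d+2K<3K$. Thus $y_\nu\in[-1,1]^{d-1}$, and the $i$-th derivative of each term with respect to $\ell_{y_\nu}(x)$ is $O(LK^i)$ for $i\leq 2$. The constant in $\Psi$ is one more ridge function. So $\Psi$ is a ridge sum of frequency $K$, which proves Lemma~\ref{lem:sat}.

\subsection{From Arithmetic Progressions}

Following Fischer~\cite{FischerAP}, we view a progression as a line that crosses $k$ parallel lines at prescribed places. Let $X\subseteq\{1,\ldots,U\}$ be the input, and let $K=kU$. We create one instance for each bit position and each bit value. In it, $X_0$ is the set of elements of $X$ that have this value at this position, $X_1=X\setminus X_0$, and $X_i=X$ for $2\leq i<k$. Let $\varphi(s)=\max\{0,1-64s^2\}^3$, and define
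\[
\psi_i(s)=2\sum_{a\in X_i}\varphi(Ks-a),\qquad \Psi(x)=\sum_{i=0}^{k-1}\psi_i(\ell_{i/k}(x))-2k+1 .
\]
At most one term of $\psi_i(s)$ is nonzero, and a table lookup finds it. Hence $0\leq\psi_i\leq 2$, and $\Psi$ is a ridge sum of frequency $K$.

Suppose that $X$ contains a progression $a,a+b,\ldots,a+(k-1)b$ with $b>0$. In some instance, $a\in X_0$ and $a+b\in X_1$. For $x=(b/U,a/K)\in[0,1]^2$ we have $K\ell_{i/k}(x)=a+ib$, so $\Psi(x)=1$ in that instance.

Conversely, suppose that $\Psi(x)>-1$ for some instance and some $x\in\RR^2$. Then all $k$ terms are nonzero, so for each $i$ there is an $a_i\in X_i$ within $1/8$ of $K\ell_{i/k}(x)$. The latter is an affine function of $i$. The second differences of the integers $a_i$ are thus at most $1/2$ in absolute value, and they must vanish. Since $a_0\neq a_1$, the $a_i$ form a progression with nonzero difference. This proves Lemma~\ref{lem:ap}.

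\section{Encoding a Ridge Sum by Unweighted Points}
\label{sec:encode}

It remains to prove Lemma~\ref{lem:encode}. We first write $M\Phi(x)+\lambda\Psi(R^4x)$, up to a negligible error, as a sum of strictly convex ridge functions. We then replace each of them by a piecewise linear function whose slope jumps by the same amount at every breakpoint. The breakpoints become the points of $Q$.

\subsection{A Convex Decomposition}

Fix a perfect square $q\geq 6+1/\gamma$, so that $R^q\geq M$. Let $\Phi_q$ be the Taylor polynomial of $\Phi$ of degree $q$. For $|x|\leq R^{-2}$,
\begin{equation}\label{eq:taylor}
M\,|\Phi(x)-\Phi_q(x)|=O(MR^{-2q-2})=o(\lambda).
\end{equation}

Let $Y=\{(2j-q)/\sqrt q:0\leq j\leq q\}^{d-1}$. Choose each coordinate of a random $y\in Y$ independently, by drawing $j$ from the binomial distribution with parameters $q$ and $1/2$. Let $\pi_y>0$ be the probability of $y$. The coordinates have mean $0$ and variance $1$, and hence
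\[
\sum_{y\in Y}\pi_y\,\ell_y(x)^2=|x|^2 .
\]
The next observation is a standard fact about ridge functions (see~\cite{Pinkus}).

\begin{observation}\label{obs:span}
Every homogeneous polynomial of degree $j\leq q$ on $\RR^d$ is a linear combination of the polynomials $\ell_y(x)^j$ with $y\in Y$.
\end{observation}
\begin{proof}
In the expansion of $\ell_y(x)^j$, the coefficient of each monomial of degree $j$ in $x$ is a positive multiple of a monomial in $y$, and these monomials in $y$ are distinct. They have degree at most $q$ in each variable, so they are linearly independent as functions on the grid $Y$. A suitable linear combination over $y\in Y$ therefore isolates any one monomial in $x$. \qed
\end{proof}

Fix such a combination for each monomial. We can then write
\[
\Phi_q(x)-\frac{|x|^2}{2}-\frac{1}{2R}\sum_{t=1}^T\ell_{y_t}(x)^2=\sum_{y\in Y}\sum_{j=2}^q b_{y,j}\,\ell_y(x)^j,
\]
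where $|b_{y,2}|=O(T/R)=o(1)$ and $|b_{y,j}|=O(1)$ for $j\geq 3$. A {\em column} is a pair $(y,f)$ of a vector and a function of one variable. We use the columns $(y,f_y)$ for $y\in Y$ and $(y_t,f_t)$ for $1\leq t\leq T$, where
\[
f_y(s)=M\Big(\frac{\pi_ys^2}{2}+\sum_{j=2}^qb_{y,j}s^j\Big),\qquad f_t(s)=\frac{Ms^2}{2R}+\lambda\,\psi_t(R^4s).
\]
There are $R^{o(1)}$ columns, each has $|y|=O(1)$, and by construction
\begin{equation}\label{eq:columns}
\sum_{(y,f)}f(\ell_y(x))=M\Phi_q(x)+\lambda\Psi(R^4x).
\end{equation}

\begin{observation}\label{obs:convex}
Each column satisfies $|f'(0)|\leq R^{o(1)}$, and $M/(2R)\leq f''\leq 2M$ on the interval $I=[-1/R,1/R]$.
\end{observation}
\begin{proof}
We have $f_y'(0)=0$, and $f_y''=M(\pi_y+o(1))$ on $I$. For the other columns, recall that $K=M/R^6$ and $\lambda=R^2/M$. Thus $|f_t'(0)|\leq\lambda R^4K^{1+o(1)}=R^{o(1)}$, and $|f_t''-M/R|\leq\lambda R^8K^{2+o(1)}=MR^{-2+o(1)}$. \qed
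\end{proof}

\subsection{Placing the Points}

Let $J=M/R^3$, which is an integer. Consider a column $(y,f)$ and write $w=w(y)$, so that $\Omega(1)\leq w\leq 1$. By Observation~\ref{obs:convex}, $f'$ is increasing on $I$, with $f'(1/R)\geq M/(2R^2)-R^{o(1)}>2J$ and likewise $f'(-1/R)<-2J$. So for each integer $j\in[-J,J]$ there is a unique $s_j\in I$ with $f'(s_j)=2jw$. Let $L_j$ be the tangent to $f$ at $s_j$, and let $g=\max_jL_j$.

The function $g$ has $2J$ breakpoints $h_j\in(s_{j-1},s_j)$, for $-J<j\leq J$. Its slope starts at $-2Jw$ and increases by $2w$ at each breakpoint. Therefore
\[
g(s)=w\sum_j|s-h_j|-\Gamma_f
\]
for some constant $\Gamma_f$. We put the $2J$ points $(y,h_j)$ into $Q$, and we let $\Gamma$ be the sum of the constants $\Gamma_f$ over all columns. Then $|Q|$ is even, $|Q|=MR^{-3+o(1)}$, and all points of $Q$ have norm $O(1)$. Furthermore, $E(x)$ equals the sum of $g(\ell_y(x))$ over all columns, minus $M\Phi(x)$.

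\begin{lemma}\label{lem:tangent}
We have $g\leq f$ on $I$, and $f(s)-g(s)\leq 2R/M$ whenever $|s|=O(R^{-4})$.
\end{lemma}
\begin{proof}
The first statement holds because $f$ is convex on $I$. If $|s|=O(R^{-4})$, then Observation~\ref{obs:convex} gives $|f'(s)|\leq R^{o(1)}+O(M/R^4)=o(J)$. Hence some $j$ satisfies $|f'(s)-f'(s_j)|\leq w\leq 1$. The lower bound on $f''$ then gives $|s-s_j|\leq 2R/M$. Between $s_j$ and $s$, the derivative of $f-L_j$ is at most $1$ in absolute value. So $f(s)-g(s)\leq f(s)-L_j(s)\leq 2R/M$. \qed
\end{proof}

If $|x|\leq R^{-2}$, then $\ell_y(x)\in I$ for every column. By Lemma~\ref{lem:tangent}, \eqref{eq:taylor}, and~\eqref{eq:columns},
\[
E(x)\leq\lambda\Psi(R^4x)+o(\lambda).
\]
This proves Lemma~\ref{lem:encode}(2). If $x\in[0,R^{-4}]^d$, then the second statement of Lemma~\ref{lem:tangent} applies to every column. The errors add up to $R^{1+o(1)}/M=o(\lambda)$, so
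\[
|E(x)-\lambda\Psi(R^4x)|=o(\lambda).
\]
This proves Lemma~\ref{lem:encode}(1). Taking $x=0$ and using $|\Psi(0)|\leq R^{o(1)}$, we also get $\Gamma=\sum_{(y,h)\in Q}w(y)|h|+o(1)$. Thus $|\Gamma|=O(|Q|)$.

Finally, we bound the running time. Each $s_j$ is found by bisection on $f'$. The intercept of its tangent is $L_j(0)=f(s_j)-2jws_j$. We then have $h_j=(L_{j-1}(0)-L_j(0))/(2w)$ and $\Gamma_f=w\sum_j|h_j|-\max_jL_j(0)$. On $I$ we have $1\leq f''\leq 2M$, and $w$ is bounded away from zero, so these steps magnify errors by at most a factor of $M^{O(1)}$. Hence $O(\log M)$ bisection steps with $O(\log M)$-bit numbers achieve error $M^{-c}$. Each point takes $R^{o(1)}$ time, for a total of $MR^{-3+o(1)}=O(M)$. The proof of Lemma~\ref{lem:encode} is complete.

\end{document}
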